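\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[An Elementary Proof of a Weak Type $(1,1)$ Inequality]
{An Elementary Proof of Christ's \\ Weak Type $(1,1)$ Inequality
For Sparse Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Given positive integers $n_1<n_2<\cdots$, consider the maximal function
\[
Mf(x)=\sup_{N\ge1}N^{-1}\Big|\sum_{\nu=1}^N f(x+n_\nu)\Big|,
\qquad f\in\ell^1(\Z).
\]
For each integer $m\ge2$, Christ \cite{christ} found sequences growing like
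$\nu^m$ for which $M$ is of weak type $(1,1)$. This note gives a short proof
of his theorem which uses neither exponential sums nor the Fourier transform.
It needs only the Hardy--Littlewood maximal inequality, linear algebra, and
the bound for the number of roots of a polynomial in one variable.

\begin{notation}
$\F_p$ is the field of residues modulo a prime $p$, and $[t]_p$ is the
representative of $t\in\F_p$ in $\{0,\dots,p-1\}$. The moment curve in
$\F_p^m$ is $\gamma(t)=(t,t^2,\dots,t^m)$. All norms refer to counting
measure. The letter $C$ denotes constants which may depend on $m$ and on the
sequences fixed below, and $u\asymp v$ means $C^{-1}v\le u\le Cv$.
\end{notation}

Fix $m\ge2$. Suppose that primes $p_k$ and positive integers $a_k$ satisfy
\begin{equation}\label{hyp}
(1+\delta)p_k\le p_{k+1}\le Bp_k,\qquad
a_k\le Bp_k^m,\qquad a_{k+1}>a_k+p_k^m
\end{equation}
for all $k\ge1$, where $\delta>0$ and $B$ is a positive integer. Put
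\[
\cS_k=\Big\{a_k+\sum_{r=1}^m p_k^{r-1}[t^r]_{p_k}:\ t\in\F_{p_k}\Big\}.
\]
This set has $p_k$ elements and lies in $[a_k,a_k+p_k^m)$, hence to the left
of $\cS_{k+1}$.

\begin{theorem}[Christ]\label{thm:main}
Assume \eqref{hyp}, and let $(n_\nu)$ be the increasing enumeration of
$\bigcup_k\cS_k$. Then $n_\nu\asymp\nu^m$, and
$|\{Mf>\alpha\}|\le C\alpha^{-1}\norm{f}_1$ for all $f\in\ell^1(\Z)$ and
$\alpha>0$.
\end{theorem}

The rate of growth alone does not decide such a question. For $n_\nu=\nu^2$,
Bourgain \cite{bourgain} showed that $M$ is bounded on $\ell^q$ for every
$q>1$, whereas Buczolich and Mauldin \cite{bm} disproved the weak type
$(1,1)$ inequality. Urban and Zienkiewicz \cite{uz} established it for
$\lfloor\nu^c\rfloor$ with $c>1$ near $1$. Random sequences of subquadratic
growth were treated by LaVictoire \cite{lav}, and those of quadratic growth by
Burstein, Catani and Krause \cite{bck}. For sparse averages in several
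variables see LaVictoire, Parrish and Rosenblatt \cite{lpr}.

The proof in \cite{christ} has three parts. The first is a Tauberian theorem,
proved with dyadic level sets, an exceptional sumset and a family of square
functions. The second is Weil's bound for exponential sums. The third
transfers that bound from $\F_p^m$ to $\Z$, by periodic extension, cutoff
functions and summation by parts. Here the first is replaced by one
truncation, and the third by the fact that a carry in base $p$ is $0$ or $1$.
In place of the second we prove the following, by counting dimensions.

\begin{proposition}\label{prop:rich}
Let $m\ge2$, let $p$ be prime, and put $c_m=\frac12(2m^2)^{-m}$. If
$g:\F_p^m\to\{0,1,2,\dots\}$ satisfies $\norm{g}_1\le c_mp^m$, then the set
\begin{equation}\label{defE}
E=\Big\{y\in\F_p^m:\ \sum_{t\in\F_p}g(y+\gamma(t))\ge m^2p\Big\}
\end{equation}
has at most $6m\,p^{-1}\norm{g}_2^2$ elements.
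\end{proposition}

Section~\ref{sec:max} deduces the theorem from this proposition, which is
proved in Section~\ref{sec:rich}. A reader willing to quote Weil's theorem
needs only Section~\ref{sec:max} and the few lines of Remark~\ref{rem:weil}.
I know of no earlier proof which avoids Weil's theorem when $m\ge3$.

Several of the ideas are borrowed. The passage to $\F_p^m$, and the use of an
$\ell^2$ bound below the height $p_k$, come from \cite{christ}, which builds
on \cite{fefferman} and \cite{uz}. The sum over scales is the one familiar
from the truncation proof of the strong law of large numbers.
Lemma~\ref{lem:rank} is an instance of the polynomial method with
multiplicities \cite{dvir}, \cite{dkss}. Its auxiliary variable, and its
degree bound for Taylor coefficients, are analogues for the moment curve of
those in Lewko's proof \cite{lewko} of the Szemer\'edi--Trotter theorem over
arbitrary fields; on that theorem see also \cite{mx}, \cite{twopage}.
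Lemma~\ref{lem:joints} is the joints argument of Kaplan, Sharir and Shustin
\cite{kss} and Quilodr\'an \cite{quilodran}, which followed Guth and Katz
\cite{gk}; see \cite{ci} for general fields. Both lemmas are proved in full.

\section{Analysis of the maximal operator}\label{sec:max}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n_\nu\in\cS_k$ and $k\ge2$, then
\[
p_{k-1}<\nu\le p_1+\dots+p_k\le Cp_k
\qquad\text{and}\qquad
p_{k-1}^m<n_\nu\le(B+1)p_k^m.
\]
Thus $\nu\asymp p_k$ and $n_\nu\asymp\nu^m$; the finitely many terms of
$\cS_1$ affect only the constants. It follows also that
\[
Mf\le C\sup_kA_k|f|,\qquad\text{where}\quad
A_kf(x)=p_k^{-1}\sum_{n\in\cS_k}f(x+n).
\]
It suffices to prove that
\begin{equation}\label{goal}
\Big|\bigcup_k\{A_kf\ge m^2\}\Big|\le C\norm{f}_1
\qquad\text{for all summable } f:\Z\to\{0,1,2,\dots\}.
\end{equation}
Indeed, given $h\in\ell^1(\Z)$ and $\alpha>0$, the function
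$f=\lfloor(m^2+1)|h|/\alpha\rfloor$ satisfies $A_kf\ge m^2$ wherever
$A_k|h|>\alpha$.

Let $Hf(x)=\sup_{N\ge1}N^{-1}\sum_{|n|\le N}f(x+n)$, and let
$\eps=2^{-m}c_m/(B+2)$. The Hardy--Littlewood inequality gives
$|\{Hf>\eps\}|\le C\norm{f}_1$. Put
\[
\Omega_k=\{x:\ A_kf(x)\ge m^2,\ Hf(x)\le\eps\},
\qquad f_k=\min(f,m^2p_k).
\]
We still have $A_kf_k\ge m^2$ on $\Omega_k$, for if truncation alters a term
of the average, then that term alone contributes $m^2$. We claim that
\begin{equation}\label{onescale}
|\Omega_k|\le Cp_k^{-1}\norm{f_k}_2^2.
\end{equation}
This implies \eqref{goal}, since by lacunarity
\[
\sum_kp_k^{-1}\norm{f_k}_2^2
\le\sum_n\Big(m^4\sum_{k:\,p_k\le f(n)}p_k
+f(n)^2\sum_{k:\,p_k>f(n)}p_k^{-1}\Big)
\le C\sum_nf(n).
\]

To prove \eqref{onescale}, write $p=p_k$ and $a=a_k$. Let $d:\Z\to\F_p^m$
list the last $m$ digits in base $p$:
\[
d(n)=\big(\lfloor n/p^{r-1}\rfloor\bmod p\big)_{r=1}^m.
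\]
This map is injective on any $p^m$ consecutive integers. The elements of
$\cS_k$ are the numbers $a+s_t$, $t\in\F_p$, where $0\le s_t<p^m$ and
$d(s_t)=\gamma(t)$. Since
$\lfloor u+v\rfloor-\lfloor u\rfloor-\lfloor v\rfloor$ is always $0$ or $1$,
\begin{equation}\label{carry}
d(x+a+s_t)\in d(x+a)+\gamma(t)+\{0,1\}^m
\qquad\text{for all } x\in\Z.
\end{equation}

Partition $\Z$ into intervals $I=[b,b+p^m)$, and attach to each the interval
$J=[a+b,\,a+b+2p^m)$, which contains $I+\cS_k$. For an $I$ which meets
$\Omega_k$, define
\[
g(z)=\max\big\{f_k(n):\ n\in J,\ d(n)\in z+\{0,1\}^m\big\},
\qquad z\in\F_p^m.
\]
Each $n\in J$ enters into $2^m$ of these maxima. Moreover, all of $J$ lies
within distance $(B+2)p^m$ of a point of $I$ at which $Hf\le\eps$. Hence
\[
\norm{g}_2^2\le2^m\sum_{n\in J}f_k(n)^2,
\qquad
\norm{g}_1\le2^m\sum_{n\in J}f(n)\le2^m(B+2)\eps p^m=c_mp^m.
\]
If $x\in I\cap\Omega_k$, then by \eqref{carry},
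\[
\sum_tg\big(d(x+a)+\gamma(t)\big)\ge\sum_tf_k(x+a+s_t)\ge m^2p.
\]
So $x\mapsto d(x+a)$ maps $I\cap\Omega_k$ injectively into the set
\eqref{defE}, and Proposition~\ref{prop:rich} gives
$|I\cap\Omega_k|\le Cp^{-1}\sum_{n\in J}f_k(n)^2$. Every integer belongs to
exactly two of the intervals $J$, so summing over $I$ yields
\eqref{onescale}.
\end{proof}

\section{Translates of the moment curve}\label{sec:rich}

\begin{notation}
Polynomials have coefficients in $\F_p$, and $X=(X_1,\dots,X_m)$, $T$, $U$
are indeterminates. For $E\subset\F_p^m$ and $x\in\F_p^m$, let
\[
N_E(x)=|\{t\in\F_p:\ x-\gamma(t)\in E\}|.
\]
This counts the curves $y+\gamma(\F_p)$, $y\in E$, which pass through $x$.
In particular, $\sum_xN_E(x)=p|E|$.
\end{notation}

The first lemma bounds the sum of a truncation of $N_E$. The second will show
that the truncation discards at most half of the total.

\subsection{Vanishing to high order.}

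\begin{lemma}\label{lem:rank}
Let $g:\F_p^m\to\{0,1,2,\dots\}$, and define $E$ by \eqref{defE}. For every
integer $L\ge1$,
\begin{equation}\label{rank}
\sum_x\min(L,N_E(x))\le L\norm{g}_1+m\norm{g}_2^2.
\end{equation}
\end{lemma}

\begin{proof}
Since $N_E\le p$, we may assume that $L\le p$. Let $V$ be the space of
polynomials $Q(X,T)$ of degree $<p$ in each $X_r$ and of degree $<L$ in $T$.
Let $\Phi$ be the linear map which evaluates $Q\in V$ at all pairs $(x,t)$
with $x-\gamma(t)\in E$. By Lagrange interpolation, the polynomials $Q(x,T)$,
$x\in\F_p^m$, can be prescribed independently to be any polynomials of degree
$<L$. The one indexed by $x$ is evaluated at $N_E(x)$ distinct points.
Therefore the rank of $\Phi$ equals the left side of \eqref{rank}. It remains
to find at most $L\norm{g}_1+m\norm{g}_2^2$ homogeneous linear equations on
$Q$ which force $\Phi(Q)=0$.

For each $x\in\F_p^m$, expand
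\[
Q\big(x+\gamma(T+U)-\gamma(T),\,T+U\big)=\sum_{i\ge0}q_{x,i}(T)\,U^i.
\]
Each coordinate of $\gamma(T+U)-\gamma(T)$ is divisible by $U$ and has degree
$<m$ in $T$. A term contributing to $U^i$ contains at most $i$ such factors,
so $\deg q_{x,i}<L+mi$. Require $q_{x,i}$ to be the zero polynomial whenever
$i<g(x)$. This amounts to at most $\sum_xg(x)(L+mg(x))$ equations, which is
the number allowed.

Suppose that $Q$ satisfies them. Let $y\in E$ and $R(T)=Q(y+\gamma(T),T)$.
For $t\in\F_p$ and $x=y+\gamma(t)$ we have $R(t+U)=\sum_iq_{x,i}(t)U^i$, so
$R$ vanishes at $t$ to order at least $g(y+\gamma(t))$. By \eqref{defE} these
orders add up to at least $m^2p$. But since $m\ge2$,
\[
\deg R\le(p-1)\big(\tfrac12m(m+1)+1\big)<m^2p.
\]
Hence $R=0$. This holds for every $y\in E$, so $\Phi(Q)=0$.
\end{proof}

\subsection{Incidences with a small set.}

\begin{lemma}\label{lem:joints}
If $E,Z\subset\F_p^m$ and $|Z|\le\big(p/(2m^2)\big)^m$, then
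\[
\sum_{x\in Z}N_E(x)\le m|Z|+\tfrac12p|E|.
\]
\end{lemma}

\begin{proof}
Take a counterexample with $|Z|+|E|$ minimal. Then $Z$ is nonempty, so
$p\ge2m^2$. Deleting any element of $Z$ or of $E$ restores the inequality.
Therefore $N_E(x)>m$ for each $x\in Z$, and each curve $y+\gamma(\F_p)$ with
$y\in E$ contains more than $p/2$ points of $Z$.

The polynomials in $X$ of degree at most $p/(2m^2)$ in each variable form a
space of dimension greater than $|Z|$, so some nonzero $P$ in this space
vanishes on $Z$. Choose one of least total degree. For $y\in E$, the
polynomial $P(y+\gamma(T))$ has degree at most $p/2$ and more than $p/2$
roots, so it is zero. Differentiating it gives
\[
\sum_{r=1}^m r\,t^{r-1}\,\partial_rP(x)=0
\qquad\text{whenever } x-\gamma(t)\in E.
\]
For fixed $x\in Z$, the left side is a polynomial in $t$ of degree $<m$ with
more than $m$ roots. Since $p>m$, every $\partial_rP$ therefore vanishes on
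$Z$, and so is the zero polynomial by the choice of $P$. All exponents in $P$
are less than $p$, so $P$ is a nonzero constant. This is impossible, because
$P$ vanishes on the nonempty set $Z$.
\end{proof}

\subsection{Conclusion of the proof.}

\begin{proof}[Proof of Proposition~\ref{prop:rich}]
We may assume that $g\ne0$. Put $L=\lceil m\norm{g}_2^2/\norm{g}_1\rceil$.
As $g$ takes integer values, $\norm{g}_1\le\norm{g}_2^2$. Hence $L\ge m$ and
\[
m\norm{g}_2^2\le L\norm{g}_1\le(m+1)\norm{g}_2^2.
\]
Lemma~\ref{lem:rank} now gives $\sum_x\min(L,N_E(x))\le2L\norm{g}_1$. In
particular, the set $Z=\{N_E\ge L\}$ satisfies
$|Z|\le2\norm{g}_1\le(p/(2m^2))^m$. By Lemma~\ref{lem:joints},
\[
p|E|=\sum_xN_E(x)
\le\sum_{x\notin Z}N_E(x)+L|Z|+\tfrac12p|E|
=\sum_x\min(L,N_E(x))+\tfrac12p|E|.
\]
Thus $p|E|\le4L\norm{g}_1\le4(m+1)\norm{g}_2^2\le6m\norm{g}_2^2$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

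\begin{remark}\label{rem:weil}
Weil's theorem \cite[Theorem~5.38]{ln} gives
$|\sum_{t\in\F_p}e^{2\pi iP(t)/p}|\le(m-1)p^{1/2}$ for every $P\in\F_p[T]$
with $1\le\deg P\le m<p$. If it is granted, Proposition~\ref{prop:rich} can
also be obtained as follows. We may assume that $g\ne0$, so that
$1\le c_mp^m$ and $p>m$. The function $u(y)=\sum_tg(y+\gamma(t))$ has mean
$\bar u\le p$, and Plancherel's identity on $\F_p^m$ gives
$\norm{u-\bar u}_2^2\le(m-1)^2p\norm{g}_2^2$. Since $u-\bar u\ge(m^2-1)p$ on
$E$, we get $|E|\le p^{-1}\norm{g}_2^2$. Weil's theorem thus controls all
deviations of $u$ from its mean. The maximal inequality needs control only
where $u$ exceeds a large multiple of its mean, and for that the two lemmas
suffice.
\end{remark}

\end{document}
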